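# Spin F microcondensate in a magnetic field: exact quantum numbers from semiclassics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a single mode Bose condensate of integer spin $F$ with a singlet pairing interaction and a quadratic Zeeman shift. For $F=1$ this is the general spin 1 microcondensate. We prove that the semiclassical quantization rule, rounded to the nearest integer, gives the Bethe ansatz quantum numbers of every eigenstate. This holds for every particle number, every spin and every nonzero shift, including at separatrices, focus-focus points and their bifurcations. A second explicit bound falls as $1/N$ on regular tori. For spin 1 we obtain enclosures of all energy levels, a finite $N$ form of monodromy, and a lower bound on level spacings.

## I. Introduction

When all atoms of a spinor condensate share one spatial wavefunction, their spin dynamics has a classical limit with $1/N$ in the role of Planck's constant. Lamacraft [1] analyzed this *microcondensate* for spin 1. He found a separatrix or Hamiltonian monodromy, depending on the sign of the quadratic Zeeman shift relative to the interaction, and related the classical actions to the Bethe ansatz by a large $N$ WKB approximation. Here we turn that relation into inequalities valid for all $N$, and extend it to all integer spins.

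Let $A_m^\dagger$ create an atom in the state $m=-F,\dots,F$, and let $N_m=A_m^\dagger A_m$. Omitting terms that depend only on $N$, we take

$$
H=-\frac{e_2}{2N}\Theta^\dagger\Theta+\sum_m(pm+qm^2)N_m,\qquad \Theta=\sum_m(-1)^mA_mA_{-m}. \tag{1}
$$

For $F=1$, the identity $\hat{\mathbf S}^2=N(N+1)-\Theta^\dagger\Theta$ shows that this is the Hamiltonian of Ref. [1]. For $F\ge2$ it describes atoms whose scattering lengths agree in all channels except the singlet. Throughout, $\tilde q=q/e_2\ne0$.

Apart from those generating phase rotations, the classical system has $F$ actions $I_j$. The Einstein–Brillouin–Keller (EBK) rule sets $I_j=n_j+\mu_j$, with Maslov offsets $\mu_j$. Our main result is that the *exact* eigenvalues always satisfy

$$
|I_j-n_j-\mu_j|<\tfrac12 ,
$$

where $n_j$ counts Bethe roots. The constant is independent of $N$, $F$, $\tilde q$ and the state.

Section II introduces the conserved quantities. Section III constructs the actions and states the results precisely. Section IV proves them, with one case deferred to the Appendix. Section V applies them to spin 1.

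We end this section with earlier work. The Bethe ansatz we use is that of Richardson and Gaudin [2,3], applied to spin 1 by Bogoliubov [4]. The spin 1 singularities have since been studied as excited state phase transitions [5], and through the isotropic oscillator in spheroidal coordinates [6].

Rigorous quantization rules are known near nondegenerate singularities [7,8]. They give finer information as $N\to\infty$ at a fixed singularity, but no bound at a specified $N$, and they do not cover bifurcations.

The closest nonasymptotic result we know is due to Osipov [9] and Bonami and Karoui [10]. For $n\ge2$, the WKB action of the $n$th prolate spheroidal function of order zero lies between $n$ and $n+1$. Like them we use the Liouville and Prüfer transformations, whose application to counting zeros is classical (see also Ref. [11]). The additional ingredient here is that the arrangement of turning points fixes the sign of the WKB remainder for any number of degrees of freedom. The one exception, motion over the separatrix barrier, needs a separate estimate.

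## II. Formulation as a hyperbolic Gaudin model

For $m=1,\dots,F$ define

$$
K^m_0=\tfrac12(N_m+N_{-m}+1),\qquad K^m_+=(-1)^mA_m^\dagger A_{-m}^\dagger ,
$$

and put $K^0_0=\frac12N_0+\frac14$, $K^0_+=\frac12(A_0^\dagger)^2$ and $K_-^m=(K_+^m)^\dagger$. These are $F+1$ commuting $SU(1,1)$ spins.

A *sector* is specified by $N$ and the conserved differences $L_m=N_m-N_{-m}$. These fix the parity $\sigma\in\{0,1\}$ of $N_0$ and the lowest weights

$$
\nu_0=\tfrac14+\tfrac\sigma2,\qquad \nu_m=\tfrac12(|L_m|+1).
$$

Write $K_a=\sum_{m=0}^FK^m_a$. Up to a constant in each sector, $H=-(2e_2/N)\mathcal H$, where

$$
\mathcal H=K_+K_-+2\kappa\sum_m m^2K_0^m,\qquad \kappa=-N\tilde q/2 .
$$

With $x_m=1/(\lambda-m^2)$, set $\Lambda_0=-\kappa+\sum_mx_mK_0^m$ and $\Lambda_\pm=\sum_mx_mK^m_\pm$. The commuting charges $R_m$ are defined by [3]

$$
T(\lambda)=\Lambda_0^2-\tfrac12(\Lambda_+\Lambda_-+\Lambda_-\Lambda_+)
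=\kappa^2+\sum_{m=0}^F\left[\nu_m(\nu_m-1)x_m^2+R_mx_m\right]. \tag{2}
$$

Expanding at infinity gives

$$
\sum_mR_m=-2\kappa K_0,\qquad \sum_mm^2R_m=K_0(K_0-1)-\sum_m\nu_m(\nu_m-1)-\mathcal H. \tag{3}
$$

## III. The classical limit: actions and quantization

### A. Separation of variables

For classical amplitudes, Eq. (2) becomes

$$
\tau(\lambda)=\kappa^2+\frac14\sum_{m=1}^FL_m^2x_m^2+\sum_{m=0}^F\rho_mx_m , \tag{4}
$$

with

$$
\sum_m\rho_m=-2\kappa K_0,\qquad \sum_mm^2\rho_m=K_0^2-\frac14\sum_mL_m^2-\mathcal H_{\rm cl}. \tag{5}
$$

Let $\mathcal R_j=((j-1)^2,j^2)$ for $1\le j\le F$. Let $\mathcal R_0$ be $(F^2,\infty)$ if $\kappa>0$, and $(-\infty,0)$ if $\kappa<0$.

We recall the standard separation [3]. Realize the $m$th spin by an oscillator with position $X_m$ and momentum $Y_m$, planar for $m\ge1$ and linear for $m=0$. Writing $K^m_\pm=K^m_x\pm iK^m_y$, we have $K_0^m+K_x^m=X_m^2/2$ and $K^m_y=-X_m\cdot Y_m/2$.

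The function $\Lambda_0+\Lambda_x$ has one zero $u_j$ in each $\mathcal R_j$, and its residues give $X_m^2\propto\prod_j(m^2-u_j)$. Hence, with polar angles $\phi_m$,

$$
\sum_mY_m\cdot dX_m=\sum_{m\geq1}L_m\,d\phi_m-\sum_j\Lambda_y(u_j)\,du_j,\qquad \Lambda_y(u_j)^2=-\tau(u_j).
$$

At fixed $K_0$ and $L_m$, the independent actions are therefore

$$
I_j=\frac1\pi\int_{\mathcal R_j}\sqrt{[-\tau(\lambda)]_+}\;d\lambda,\qquad j=1,\dots,F, \tag{6}
$$

where $[x]_+=\max(x,0)$. This formula also makes sense on singular level sets.

Normally $u_j$ moves between two turning points. If $\rho_0<0$, however, $u_1$ reaches zero and $X_0$ changes sign. The complete cycle then has action $2I_1$, and its quantum number has parity $\sigma$. The EBK offsets are thus

$$
\mu_j=\tfrac12,\quad\text{except that }\mu_1=\nu_0\text{ when }\rho_0<0 .
$$

### B. Monotonicity of the energy

Take two classical motions with equal $K_0$ and $L_m$, and suppose $I_j>\tilde I_j$ for all $j$. By Eqs. (4) and (5),

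$$
\tau-\tilde\tau=\frac{Q(\lambda)}{\prod_{m=0}^F(\lambda-m^2)},\qquad Q=(\tilde{\mathcal H}_{\rm cl}-\mathcal H_{\rm cl})\lambda^{F-1}+\text{lower powers}.
$$

Each $\mathcal R_j$ with $j\geq 1$ contains a point where $\tau<\tilde\tau$, and there $Q$ has sign $(-1)^{F-j}$. So $Q$ has $F-1$ zeros and is positive to their right. It follows that $\mathcal H_{\rm cl}<\tilde{\mathcal H}_{\rm cl}$.

### C. Semiclassical quantization at finite N

To evaluate a classical action on a quantum state, we must fix the operator ordering constants. We give $K_0=\frac12(N+F+\frac12)$ and $L_m$ their exact eigenvalues and set

$$
\rho_m=R_m-\frac{1+F\delta_{mF}}{8m^2}\qquad(m\ge1), \tag{7}
$$

with $\rho_0$ determined by Eq. (5). These shifts are independent of $N$, $\tilde q$ and the state. They give $\mathcal H_{\rm cl}=\mathcal H+K_0-\frac3{16}$. For spin 1 they amount to identifying the classical $\mathbf S^2$ with $\hat{\mathbf S}^2$.

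Let $n_j$ be the number of Bethe roots in $\mathcal R_j$. Within a sector, $(n_1,\dots,n_F)$ labels the joint eigenstates uniquely (Sec. IV A).

**Theorem 1.** *For all $F\ge1$, $N\geq1$ and $\tilde q\ne0$, every joint eigenstate satisfies*

$$
|I_j-n_j-\mu_j|<\tfrac12,\qquad j=1,\dots,F. \tag{8}
$$

*If $\tilde q<0$, then $\mu_1=\nu_0$ and*

$$
|I_1-n_1-\nu_0|<\tfrac14. \tag{9}
$$

*With the ordering (7), neither constant can be reduced.*

By Sec. III B, this also encloses the energy. The state's value of $\mathcal H_{\rm cl}$ is below that of any classical motion in its sector with all actions at most $n_j+\mu_j-\frac12$. It is above that of any such motion with all actions at least $n_j+\mu_j+\frac12$.

We will see that $\tau<0$ on exactly one interval in each $\mathcal R_j$, which we call the $j$th *band*. Let $d(\lambda)$ be the distance from $\lambda$ to the union of all bands and all points $m^2$.

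**Theorem 2.** *Let $\Gamma$ be a simple closed contour on which $d>0$, enclosing band $j\geq1$ and no other band. Then*

$$
|I_j-n_j-\mu_j|\le(F+1)^2\oint_\Gamma\frac{|d\lambda|}{d(\lambda)^2\,|\tau(\lambda)|^{1/2}}. \tag{10}
$$

At fixed $\tilde q$ and fixed classical motion per particle, $\tau\propto N^2$. The bound (10) then scales as $1/N$. Theorem 1 continues to apply when bands meet and pinch the contour.

## IV. Analysis of the quantum Hamiltonian

### A. The Bethe roots

Put $M=\frac12(N-\sigma-\sum_m|L_m|)$. We use the following standard result [2,3]. Suppose distinct numbers $\lambda_1,\dots,\lambda_M$ solve

$$
\kappa=\sum_m\frac{\nu_m}{\lambda_i-m^2}+\sum_{l\ne i}\frac1{\lambda_i-\lambda_l}. \tag{11}
$$

Then $\prod_i\Lambda_+(\lambda_i)$, applied to the lowest weight state, is an eigenvector of $T(\lambda)$ with eigenvalue

$$
t=\frac{\chi''}{\chi}=f^2+f',\qquad f=\frac{\chi'}\chi,\qquad 
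\chi=e^{-\kappa\lambda}\prod_m|\lambda-m^2|^{\nu_m}\prod_i(\lambda-\lambda_i).
$$

Stieltjes' argument [12] shows that these states are complete. Equations (11) are the stationarity conditions of

$$
\sum_{i<l}\ln|\lambda_i-\lambda_l|+\sum_i\Big(\sum_m\nu_m\ln|\lambda_i-m^2|-\kappa\lambda_i\Big),
$$

which has an interior maximum for each distribution $n_0+\dots+n_F=M$ of roots among the $\mathcal R_j$. The resulting vectors are nonzero polynomials in creation operators acting on the vacuum. Their eigenvalues differ, because $t$ and the exponent $\nu_1$ at $\lambda=1$ determine $\chi$. Their number, $\binom{M+F}{F}$, is the dimension of the sector.

The correspondence (7) can now be written

$$
\tau=t+\eta,\qquad \eta=\frac3{16}x_0^2+\frac14\sum_{m=1}^Fx_m^2-\frac{x_0}{8}\Big(\sum_{m=1}^Fx_m+Fx_F\Big). \tag{12}
$$

### B. The Schrödinger equation and its bands

Set $\lambda=z^2$ and $\chi=z^{1/2}\psi$, and continue $\psi$ to $z<0$ with parity $(-1)^\sigma$. Then

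$$
\psi''+(k^2+r)\psi=0,\qquad k^2=-4z^2\tau(z^2), \tag{13}
$$

$$
r=\frac14\sum_{0<|m|\le F}\frac1{(z-m)^2}+\frac14\left(\frac1{F-z}+\frac1{F+z}\right).
$$

Note that $k\,dz=\sqrt{-\tau}\,d\lambda$ for $z>0$, and $k^2(0)=-4\rho_0$.

Let $(a,b)$ be $(-1,1)$ for $j=1$, and $(j-1,j)$ for $j\ge2$. On this interval define

$$
w=(z-a)(b-z),\qquad r_-=\frac1{4(z-a)^2}+\frac1{4(b-z)^2},\qquad r_+=r_-+\frac1{2w}.
$$

Comparing a sum with an integral gives

$$
\sum_{m=b+1}^F\frac1{(m-z)^2}+\frac1{F-z}\le\frac1{b-z},
$$

and similarly on the left. Since $b-a\le2$, we obtain

$$
r_-\le r\le r_+ . \tag{14}
$$

This inequality is the reason for the choice (7).

The function $w^{1/2}$ solves $y''+r_+y=0$. Thus $\varphi=w^{-1/2}\psi$ satisfies

$$
(w\varphi')'+w(k^2-D)\varphi=0,\qquad D=r_+-r\ge0, \tag{15}
$$

and so

$$
(w\varphi\varphi')'=w\varphi'^2+w(D-k^2)\varphi^2 . \tag{16}
$$

Near an endpoint $\pm m$, $\varphi$ is $|z\mp m|^{|L_m|/2}$ times an analytic function. Hence $w\varphi'$ and $w\varphi\varphi'$ vanish at both endpoints. By Eq. (16), $k^2$ must be positive somewhere between them. So $\tau$ takes negative values in each $\mathcal R_j$ with $j\ge1$.

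The same holds in $\mathcal R_0$. Since $\chi$ vanishes at both ends of that interval, $f$ has a zero in it, and indeed one on each side of every Bethe root there. All $x_m$ have the same sign in $\mathcal R_0$, so at such a zero

$$
\tau=f'+\eta\le\left(\tfrac3{16}-\nu_0\right)x_0^2+\sum_{m\ge1}\left(\tfrac14-\nu_m\right)x_m^2<0 .
$$

Now $\tau\prod_m(\lambda-m^2)^2$ is a polynomial of degree $2F+2$ with leading coefficient $\kappa^2$. It is nonnegative at each $m^2$ and negative somewhere in each of the $F+1$ intervals. This accounts for all of its zeros:

$$
\tau=\kappa^2\,\frac{\prod_{j=0}^F(\lambda-\alpha_j)(\lambda-\beta_j)}{\prod_{m=0}^F(\lambda-m^2)^2},\qquad \alpha_j<\beta_j,\quad(\alpha_j,\beta_j)\subseteq\mathcal R_j. \tag{17}
$$

The intervals $(\alpha_j,\beta_j)$ are the bands. At least one ends at $0$, because $\tau$ has no double pole there. If $\kappa>0$, then $\alpha_1=0$ is a simple zero of the numerator, and $\rho_0<0$.

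In the $z$ variable, band $j$ will mean $(\sqrt{\alpha_j},\sqrt{\beta_j})$. The exception is $j=1$ with $\rho_0<0$, where it will mean $(-\sqrt{\beta_1},\sqrt{\beta_1})$.

Integrate Eq. (16) through the forbidden regions, starting from $a$, from $b$, or from $z=0$, where $\varphi\varphi'=0$ by parity. This shows that $|\varphi|$ increases, with nonzero slope, toward the band. Together with the argument for $\mathcal R_0$, it follows that every Bethe root lies in a band.

### C. The sign of the WKB remainder

On a band put $S=\int k\,dz$ and $G=(\ln k^2)'$. The function $y=k^{1/2}\psi$ obeys the exact equation

$$
y_{SS}+(1+V)y=0,\qquad k^2V=r-\tfrac14G'+\tfrac1{16}G^2 . \tag{18}
$$

We claim that $G'\le4r$ on the band, unless

$$
j=1,\qquad \kappa<0,\qquad\rho_0<0. \tag{19}
$$

Since $k$ is not constant, the claim gives $V>0$ except at isolated points.

In the factorization (17), a real zero $z_0$ of $k^2$ contributes $-(z-z_0)^{-2}$ to $G'$. A pole $z=m\ne0$ contributes $2(z-m)^{-2}$.

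Pair every pole other than $a,b$ with the two zeros in the adjacent interval on the side facing $z$. In the interval $[-1,1]$, use the zeros $\pm\sqrt{\beta_1}$. These zeros are at least as close to $z$ as the pole is, so each such group contributes at most zero. The two zeros assigned to $[a,b]$ lie on opposite sides of $z$. Together with the poles $a,b$, they contribute at most $4r_-$.

Four zeros remain. An imaginary pair $\pm i\sqrt c$ among them contributes

$$
\frac{2(c-z^2)}{(c+z^2)^2}\le\frac1{4z^2},
$$

this inequality being equivalent to $(c-3z^2)^2\ge0$. There are three cases.

1. If $\kappa>0$, all four zeros are real and contribute negatively.
2. If $\kappa<0$, $j=1$ and $\rho_0\ge0$, they consist of an imaginary pair and $\pm\sqrt{\alpha_1}$. The real pair contributes at most $-2/z^2$, so the total is negative.
3. If $\kappa<0$ and $j\ge2$, they contribute at most $1/(2z^2)$. The group formed by the pole $-1$ and the zeros $\pm\sqrt{\beta_1}$ contributes at most $2/(z+1)^2-2/z^2$. The sum is below $1/(z+1)^2\le4(r-r_-)$.

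With Eq. (14), this proves the claim.

### D. Counting the roots

Suppose the band has length $\ell$ in the variable $S$ and contains $n$ zeros of $\psi$. We use two phases, one advancing faster than $S$ and one slower.

The first is the Prüfer angle, defined by $\tan\theta=y/y_S$. It satisfies

$$
\theta_S=1+V\sin^2\theta. \tag{20}
$$

The zeros divide the band into $n+1$ intervals, and on each of them $\theta$ advances by at most $\pi$. Positivity of $V$ gives $\ell<(n+1)\pi$.

For the second phase put $v=\varphi/\varphi_S$ and $\gamma=\frac12(\ln wk)_S$. Equation (15) gives

$$
v_S=1+2\gamma v+(1-D/k^2)v^2 .
$$

Direct differentiation, using $(w^{1/2})''=-r_+w^{1/2}$, gives $\gamma_S+\gamma^2=-V-D/k^2$. Hence $\vartheta=\arctan(v+\gamma)$ satisfies

$$
\vartheta_S\le1-V\cos^2\vartheta. \tag{21}
$$

Around each zero of $\varphi$, take the largest open subinterval of the band on which $\varphi_S\ne0$. By Rolle's theorem these $n$ intervals are disjoint. We check that $\vartheta$ runs from $-\pi/2$ to $\pi/2$ on each, noting that $|\varphi|$ grows toward both ends.

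At an end inside the band, $v$ diverges with the required sign while $\gamma$ stays finite. An end cannot be a band edge bordering a forbidden region, because $|\varphi|$ decreases outward there.

The remaining possibilities are a pole with $L_m=0$, or $z=0$ with $\rho_0=0$. Let $s$ be the distance in $S$ from such an end. Then $\varphi$ has a nonzero limit, $w\varphi'\to0$, and $wk$ behaves as $s^{\,b_0}$, with $b_0=1$ or $\frac12$ respectively. Integrating Eq. (15) and using $D\ge0$ gives $|v|\ge(1+b_0+o(1))/s$. This dominates $|\gamma|\sim b_0/(2s)$, so $v+\gamma$ again diverges with the required sign.

By Eq. (21), each of the $n$ intervals is longer than $\pi$. Therefore

$$
n\pi<\ell<(n+1)\pi .
$$

If $\mu_j=\frac12$, then $\ell=\pi I_j$ and $n=n_j$, which gives Eq. (8). If $j=1$ and $\kappa>0$, then $\ell=2\pi I_1$ and $n=2n_1+\sigma$, which gives Eq. (9). The Appendix treats case (19), and Sec. V shows that the constants are optimal.

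### E. The error for separated bands

We now prove Theorem 2. The Riccati equation is a familiar route to limiting root densities [13]; here we use it at finite $N$. In this subsection primes denote $\lambda$ derivatives.

Let $P=\sqrt\tau$, cut along the bands, with $P(\infty)=-\kappa$. In Eq. (17), pair each band with the pole on its left if $\kappa>0$, and on its right if $\kappa<0$. For $\operatorname{Im}\lambda>0$, the factors $\sqrt{(\lambda-\alpha_j)(\lambda-\beta_j)}/(\lambda-m^2)$ have arguments of the same sign as $\kappa$. These arguments are bounded in modulus by the angles that disjoint real intervals subtend at $\lambda$, so their sum has modulus less than $\pi$.

Thus $\operatorname{Im}P$ has the same sign as $\operatorname{Im}f$, and

$$
|P+f|\ge|\operatorname{Im}f|=|\operatorname{Im}\lambda|\,W,\qquad W=\sum_m\nu_m|x_m|^2+\sum_i|\lambda-\lambda_i|^{-2}.
$$

Set $\epsilon=P-f$, so that $\epsilon(P+f)=f'+\eta$. We have $|f'|\le W$. Applying $2|x_0x_m|\le|x_0|^2+|x_m|^2$ in Eq. (12) gives $|\eta|\le\frac14(2F+3)W$. Hence

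$$
|\epsilon|\le C/|\operatorname{Im}\lambda|,\qquad C=\tfrac14(2F+7).
$$

Because all Bethe roots lie in bands, $\epsilon$ is analytic wherever $d>0$. For real $c$ and $R<d(c)$, the function $[R^2-(\lambda-c)^2]\epsilon$ is bounded by $2RC$ on $|\lambda-c|=R$, and hence inside that circle. Take $c=\operatorname{Re}\lambda$ and $R\uparrow d(c)$ when $|\operatorname{Im}\lambda|<d(c)$, and use the preceding bound otherwise. In both cases

$$
|\epsilon|\le2C/d. \tag{22}
$$

The relation $P^2=f^2+f'+\eta$ can be rearranged as

$$
\epsilon-\frac{P'}{2P}=\frac{\epsilon^2-\epsilon'+\eta}{2P}.
$$

Apply $(2\pi i)^{-1}\oint_\Gamma$ to the left side. The band contributes $I_j-n_j-\frac12$. An enclosed pole $m^2\ne0$ contributes $\frac12|L_m|-\nu_m+\frac12=0$. The point $0$ is enclosed only when $j=1$ and $\rho_0<0$, and then contributes $\frac12-\nu_0$. Integrating by parts on the right gives

$$
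I_j-n_j-\mu_j=\frac1{4\pi i}\oint_\Gamma\frac{\epsilon^2-\epsilon P'/P+\eta}{P}\,d\lambda .
$$

Finally, $|P'/P|\le(2F+2)/d$ and $|\eta|\le(\frac F2+\frac3{16})/d^2$. With Eq. (22), the numerator is at most $10(F+1)^2/d^2$ in modulus. This proves Eq. (10).

## V. Consequences for spin 1

Let $\mathcal N=N+\frac32$, and let $\mathcal E$ be an eigenvalue of $\hat{\mathbf S}^2-4\kappa(N_1+N_{-1}+1)$. Up to terms fixed by $N$ and $S_z=L_1$, the energy is $e_2\mathcal E/2N$. Equations (3), (5) and (7) give $4\rho_1=\mathcal E-S_z^2$ and $\rho_0=-\kappa\mathcal N-\rho_1$. Thus

$$
I(\mathcal E)=\frac1\pi\int_0^1\left[4\kappa\mathcal N-4\kappa^2z^2+\frac{\mathcal E}{1-z^2}-\frac{S_z^2}{(1-z^2)^2}\right]_+^{1/2}dz. \tag{23}
$$

This function is strictly increasing wherever it is positive, so Theorem 1 encloses every level by a single quadrature. For $\tilde q<0$ the enclosure is

$$
2n+\sigma<2I(\mathcal E_n)<2n+\sigma+1 . \tag{24}
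$$

**Optimality.** Take $N$ even and $S_z=0$, and follow the singlet state as $\kappa\to0$. Isotropy gives $\langle N_1+N_{-1}\rangle=2N/3$ in the singlet, so $\mathcal E=-\frac83\kappa\mathcal N+O(\kappa^2)$. Then $I\to0$, which forces $n=0$, and $\rho_0=-\frac13\kappa\mathcal N+O(\kappa^2)$. Hence $|I-n-\mu|$ tends to $\frac12$ as $\kappa\uparrow0$, and to $\frac14$ as $\kappa\downarrow0$.

**Monodromy.** For $0<\kappa<\mathcal N$, the focus-focus value is $\mathcal E=S_z=0$. Continuing $I$ around it adds $\pm S_z$ [1,6], which is an integer on eigenstates. By Eq. (9), every branch of $I-\nu_0$ is within $\frac14$ of an integer on every eigenstate. These integers transform exactly by the classical monodromy, at any $N$ and however close the state is to the singularity.

At the singular value, Eq. (23) is elementary:

$$
2I_c=\frac2\pi\left[\sqrt{\kappa(\mathcal N-\kappa)}+\mathcal N\arcsin\sqrt{\kappa/\mathcal N}\right].
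$$

An $S_z=0$ level has $\mathcal E_n<0$ if $2n+\sigma+1\le2I_c$, and $\mathcal E_n>0$ if $2n+\sigma\ge2I_c$. At most one level is left undecided.

**Level spacings.** For $\tilde q<0$, any two levels with $S_z=0$ differ in energy by more than

$$
\frac{|e_2|}4\left(\frac{|\tilde q|}2\right)^{2/3}N^{-1/3}. \tag{25}
$$

The power $N^{-1/3}$ is the one found by Zhang and Duan for the ground state gap at the critical point [14].

To prove the bound, put $z=\cos\phi$. Then $2I$ is the average of $\sqrt{[U]_+}$ over $0<\phi<\pi/2$, where

$$
U=\mathcal E+4\kappa(\mathcal N-\kappa z^2)(1-z^2).
$$

This is quadratic in $z^2$ with leading coefficient $4\kappa^2$. The values of $z^2$ with $|U|\le u$ therefore have measure at most $\sqrt{2u}/\kappa$. A set of measure $\varsigma\le1$ in $z^2$ has measure at most $2\arcsin\sqrt{\varsigma/2}\le\frac\pi2\sqrt\varsigma$ in $\phi$. So $|U|\le u$ on at most a fraction $(2u/\kappa^2)^{1/4}$ of the range of $\phi$.

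Raising $\mathcal E$ by $\Delta$ raises $\sqrt{[U]_+}$ by at most $\min\big(\sqrt\Delta,\Delta/(2\sqrt{|U|})\big)$. By Eq. (24), $2I$ increases by more than one between consecutive levels. Therefore

$$
1<\int_0^\infty\min\left(\sqrt\Delta,\frac{\Delta}{2\sqrt u}\right)d\!\left[\left(\frac{2u}{\kappa^2}\right)^{1/4}\right]=\frac{(2\Delta)^{3/4}}{\sqrt\kappa}.
$$

Thus $\Delta>\kappa^{2/3}/2$, which is Eq. (25).

## VI. Conclusion

The classical actions of the microcondensate determine its Bethe quantum numbers exactly. Separatrices, monodromy and their bifurcations never displace a state by as much as half a quantum of action from its EBK position, whatever the number of atoms or their spin.

For spin 1 this covers the general single mode Hamiltonian. For higher spin the proof relies on the Gaudin structure of the pairing interaction, and says nothing about other spin dependent interactions.

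## Appendix: Motion over the barrier

In case (19), $V$ can be negative. We work on the half band $0\le z<\sqrt{\beta_1}$ and measure $S$ from $z=0$. Now $\ell=\pi I_1$, and $\psi$ has $n=n_1$ positive zeros there. We must show

$$
-\frac\pi4<\ell-n\pi<\frac{3\pi}4\quad(\sigma=0),\qquad\quad \frac\pi4<\ell-n\pi<\frac{5\pi}4\quad(\sigma=1). \tag{A1}
$$

We use the Euler–Rayleigh bounds [15] for the first positive zero $j_\nu$ of the Bessel function $J_\nu$, valid for $\nu>-1$:

$$
4(\nu+1)\sqrt{\nu+2}<j_\nu^2<2(\nu+1)(\nu+3).
$$

They give $j_{-1/8}<2.25$ and $j_{-5/6}>0.848$.

### 1. Bounds on the remainder

By Eq. (17),

$$
\Phi\equiv wk^2=4\kappa^2(\lambda+|\alpha_0|)(\lambda+|\beta_0|)\,\frac{\beta_1-\lambda}{1-\lambda}\prod_{j=2}^F\frac{(\alpha_j-\lambda)(\beta_j-\lambda)}{(j^2-\lambda)^2}. \tag{A2}
$$

Each fraction is nonincreasing and log-concave in $\lambda$. Thus $h=d\ln\Phi/dz$ is positive only on an initial interval $(0,z_*)$, possibly empty. Beyond that interval,

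$$
h'=h/z+4z^2(\ln\Phi)_{\lambda\lambda}\le0 .
$$

Since $G'=h'+4r_-$, we have $V\ge0$ there.

On $(0,z_*)$, the fact that only two factors in Eq. (A2) increase gives $(\ln\Phi)_{\lambda\lambda}\le-\frac12[(\ln\Phi)_\lambda]^2$. Consequently

$$
0<zh\le4,\qquad h'\le\frac hz-\frac{h^2}2,\qquad G\ge h,
$$

and

$$
k^2V\ge\frac{3h^2}{16}-\frac h{4z}\ge-\frac1{12z^2}.
$$

Define $\delta=1/(12z^2k^2)$ on $(0,z_*)$ and $\delta=0$ elsewhere. Since $k$ increases on $(0,z_*)$, we have $S\le zk$ there. Hence

$$
V\ge-\delta\ge-\frac1{12S^2},\qquad \int_{S(z)}^\ell\delta\,dS\le\frac1{12zk(z)} . \tag{A3}
$$

We need one further inequality. With $Z=zh$, on $(0,z_*)$,

$$
\left[zk\left(1-\frac Z6\right)\right]'\ge k\left[\left(1+\frac Z2\right)\left(1-\frac Z6\right)-\frac Z3+\frac{Z^2}{12}\right]=k .
$$

Integrating gives $hS/k\le Z(1-Z/6)$ on this interval. On the whole half band, therefore,

$$
hS/k\le\tfrac32 . \tag{A4}
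$$

### 2. Upper bounds

Let $S_0$ be the first nonnegative zero of $\psi$, and normalize $\theta(S_0)=0$. The lag $S-S_0-\theta$ starts at zero. Whenever it is positive, $0\le\theta\le S$, so by Eqs. (20) and (A3) its derivative is at most $\frac1{12}\min(1,S^{-2})$. The lag is therefore at most $\min\big(\frac16,\frac1{12S_0}\big)$.

For $\sigma=1$ we have $S_0=0$ and $\theta<(n+1)\pi$. Thus $\ell\le(n+1)\pi+\frac16$, as required.

For $\sigma=0$ put $\zeta=w^{-1/4}\psi$ and $\omega=-\zeta_S/\zeta$. Since $-(w^{1/4})''/w^{1/4}=r_--z^2/(4w^2)\le r$, we have

$$
\omega_S\ge1+\omega^2-\frac{h}{2k}\,\omega,\qquad\omega(0)=0 .
$$

Thus $\omega\ge0$ up to the first zero of $\psi$, and Eq. (A4) gives $\omega_S\ge1+\omega^2-3\omega/(4S)$.

The corresponding equality is solved by $J_{7/8}(S)/J_{-1/8}(S)$, so $\omega$ is at least this ratio. The comparison is valid from $S=0$ because the singular term has a negative coefficient.

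If $n=0$, it follows that $\ell\le j_{-1/8}<2.25$. Otherwise $S_0<2.25$ and $\theta<n\pi$, so

$$
\ell-n\pi\le S_0+\min\left(\frac16,\frac1{12S_0}\right)<2.3<\frac{3\pi}4 .
$$

### 3. Lower bounds

Use the $n$ intervals of Sec. IV D that surround the positive zeros.

For $\sigma=0$, the angle $\tilde\vartheta=\vartheta+\pi/2$ rises from $0$ to $\pi$ on each of them. Its initial slope is at most $1$, and

$$
\tilde\vartheta_S\le1+\frac{\sin^2\tilde\vartheta}{12S^2}.
$$

While $\tilde\vartheta\le2S$ the slope is at most $\frac43$, so this inequality persists. Summing over the intervals gives

$$
n\pi\le\ell+\frac1{12}\int_0^\infty\min(4,S^{-2})\,dS=\ell+\frac13<\ell+\frac\pi4 .
$$

For $\sigma=1$ put $\xi=\operatorname{artanh}z$. Then $dS=wk\,d\xi$, and Eq. (15) becomes

$$
\varphi_{\xi\xi}+w^2(k^2-D)\varphi=0. \tag{A5}
$$

By Eq. (A2), $wk/\xi^2$ decreases, so $\xi wk\le3S$. The function $g=\xi\varphi_\xi/\varphi$ starts at $1$. Whenever $0\le g\le1$, it satisfies

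$$
Sg_S\ge\frac{S}{\xi wk}(g-g^2)-S\,\xi wk\ge\frac{g-g^2}3-3S^2 .
$$

The corresponding equality is solved by $3SJ_{-5/6}(S)/J_{1/6}(S)$, which lies in $(0,1)$ for $0<S<j_{-5/6}$. The comparison again applies from $S=0$, since $g-g^2$ is decreasing near $g=1$. Hence $g$ cannot reach zero before $S=j_{-5/6}$.

It does reach zero at some first point $S_1\le\ell$. If $n\ge1$, this follows from Rolle's theorem. If the band ends at a turning point, it follows from $\varphi\varphi'<0$ there. If the band ends at the pole, $g\to0$ because $\varphi_\xi$ decays exponentially in $\xi$. Therefore $S_1>0.848>\pi/4$, which settles $n=0$.

For $n\ge1$, all $n$ intervals lie beyond $S_1$. Equation (21) gives

$$
\ell-n\pi\ge S_1-\int_{S_1}^\ell\delta\,dS .
$$

The integral vanishes unless the point $z_1$ corresponding to $S_1$ lies in $(0,z_*)$. In that case the coefficient in Eq. (A5) is at most $\Phi(z_1)$ on $[0,\xi_1]$. Since $\varphi(0)=\varphi_\xi(\xi_1)=0$, Sturm comparison gives $\xi_1\sqrt{\Phi(z_1)}\ge\pi/2$. Hence

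$$
z_1k(z_1)=\sqrt{\Phi(z_1)}\,\sinh\xi_1\ge\frac\pi2 .
$$

By Eq. (A3),

$$
\ell-n\pi>0.848-\frac1{6\pi}>\frac\pi4 .
$$

This establishes Eq. (A1) and completes the proof of Theorem 1.
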